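# A Short Proof that Scheduling Chains of Jobs with Exact Delays is W[t]-hard for All t

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we revisit the scheduling of unit jobs that form chains, where each chain has a release date and a deadline, and consecutive jobs are separated by exact delays. Bodlaender and van der Wegen proved that this problem, parameterized by the thickness, is $W[t]$-hard for all $t$, even with one machine and delays in unary. We give a simpler proof, which reduces Weighted $t$-Normalized Satisfiability directly to the single machine problem. Apart from an initial block, time is divided into blocks that hold exactly two jobs each. Correctness then comes down to one inequality for each node of a formula tree.

## 1 Introduction

In this paper, we look at Chain Scheduling with Exact Delays. Its parameter is the *thickness*: the largest number of chains whose windows, from release date to deadline, share a point in time. The main theorem of Bodlaender and van der Wegen [4] is that this problem is $W[t]$-hard for every $t$. We reprove the theorem in full. The only result that we use is the theorem of Downey and Fellows from which their proof also starts.

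### 1.1 Related literature

The proof in [4, Section 3] has two stages. The first encodes a formula on many parallel machines. It assigns nested intervals of recursively defined lengths to the subformulas, and tests a literal by counting the machines that are occupied by all the disjunctions above it. The second stage simulates these machines on one machine, by stretching time, colouring the windows and adding extra chains. We know of no other published proof.

Later work treats neighbouring problems. Mallem, Hanen and Munier-Kordon [8] study delays when each job has its own time window. Bodlaender, Groenland, Nederlof and Swennenhuis [1], and Bodlaender and Mallem [3], show that several scheduling problems with precedence constraints are XNLP-complete, and hence $W[t]$-hard for all $t$. The problems in [3] have minimum or maximum delays.

Several of our ingredients are known. The following all appear in [4]:

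- selecting the true variables by the starting times of $k$ chains;
- restricting these times with a chain that cannot move;
- comparing two chains in a time interval reserved for them (used there, with a Golomb ruler, to prove $W[1]$-hardness for the number of chains);
- blocking spare machines with chains that fill the whole schedule.

Bodlaender, Groenland and Pilipczuk [2] translate formula trees to Binary CSP, with a variable for each disjunction that points to a true term. Our gate chains play the same role. Replacing a positive literal by the exclusion of all alternatives is a standard step in normalization proofs for the $W$-hierarchy; see [7, Chapter 7].

### 1.2 Chains as sliding patterns

With exact delays, a chain is a rigid pattern that can only slide along the time axis. Two jobs that may collide thus forbid one value for the difference of two shifts. The observation behind our proof is that a single such condition is enough to link a gate to a child.

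Let a gate have shift $0$ when it is idle, and shift $a\ge 1$ when it relies on its child with label $a$. We want to exclude that the gate has shift $a$ while this child has shift $0$, so we forbid the difference $a$. This also excludes the pairs $(a+1,1),(a+2,2),\dots$. These pairs are never needed, because a child on which its parent does not rely can stay idle.

### 1.3 Our results

We show that Chain Scheduling with Exact Delays, with delays in unary and parameterized by the thickness, is $W[t]$-hard for all $t$. This holds for one machine, for each constant number of machines, and for a variable number of machines. These are the three cases of [4, Section 3]. (The theorems there are printed with "complete" in the arXiv version. What is proved, and what is claimed in its abstract and table of results, is hardness.)

Our proof has one reduction instead of two. It needs no recursively defined lengths, no counting of machines and no simulation step.

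### 1.4 Organization of this paper

Section 2 contains the definitions, Section 3 the proof, and Section 4 some closing remarks.

## 2 Preliminaries

An instance of Chain Scheduling with Exact Delays has $m$ identical machines and a set of unit length jobs, partitioned into chains. Each chain $C$ has a release date $r_C$, a deadline $d_C$, and a non-negative integer delay between every two consecutive jobs. The *window* of $C$ is $[r_C,d_C)$. We ask for a *feasible schedule*, that is, integer starting times for the jobs such that:

- each job starts in the window of its chain;
- if the delay between two consecutive jobs is $l$, then the second starts exactly $l+1$ steps after the first starts;
- at most $m$ jobs start at any one time.

The *thickness* is the largest number of chains with pairwise intersecting windows.

Let $P$ be a finite non-empty set of non-negative integers, and let $q\ge0$. The chain with *pattern* $P$ and *slack* $q$ has one job for each element of $P$, with delay $p'-p-1$ between the jobs of consecutive elements $p<p'$. Its release date is $\min P$ and its deadline is $\max P+q+1$. Scheduling this chain means choosing a *shift* $z\in\{0,\dots,q\}$; its jobs then start at the times $p+z$, for $p\in P$.

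A Boolean formula is *$t$-normalized* if it consists of $t$ alternating levels of conjunctions and disjunctions, with a conjunction at the top and literals at the bottom.

> **Weighted $t$-Normalized Satisfiability**
> **Given:** A $t$-normalized formula $F$ and a positive integer $k$.
> **Parameter:** $k$.
> **Question:** Does $F$ have a satisfying assignment with exactly $k$ true variables?

**Theorem 2.1** (Downey and Fellows [5, 6]). *Weighted $t$-Normalized Satisfiability is $W[t]$-complete for each $t\ge2$.*

## 3 Parameterization by thickness

### 3.1 Single machine

Fix $t\ge2$, and let $(F,k)$ be an instance of Weighted $t$-Normalized Satisfiability with variables $x_0,\dots,x_{n-1}$. We assume that $n\ge2$ and $k\le n$, as other instances are trivial.

**The tree.** We describe an assignment with $k$ true variables by the distinct indices $y_1,\dots,y_k\in\{0,\dots,n-1\}$ of these variables. Let $G$ be obtained from $F$ by the substitutions

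$$
\neg x_i\ \mapsto\ \bigwedge_{j=1}^{k}(y_j\ne i),
\qquad\qquad
x_i\ \mapsto\ \bigvee_{j=1}^{k}\ \bigwedge_{h\in\{0,\dots,n-1\}\setminus\{i\}}(y_j\ne h).
$$

Each literal is replaced by an equivalent expression. So $(F,k)$ is a yes-instance if and only if $G$ is true for some distinct $y_1,\dots,y_k$.

View $G$ as a rooted tree, whose inner nodes we call *gates*. Every leaf is a test of the form $y_j\neq i$, and its parent is a conjunction. A path from the root to a leaf has at most $t+2$ gates. Number the nodes $1,\dots,N$ in preorder, so that the root is $1$ and the nodes of each subtree are consecutive.

Give each node $w\ne1$ a *label* $a_w$. The children of a disjunction get the labels $1,2,3,\dots$, and the children of a conjunction all get the label $1$. Let $q_v$ be the largest label of a child of gate $v$. For both kinds of gate, we have:

> $(*)$ Gate $v$ is true if and only if, for some $z\in\{1,\dots,q_v\}$, all children of $v$ with label $z$ are true.

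**The chains.** Let $B=2n+N$, and let $p_w=2Bw$ for $w=0,\dots,N$. *Block $w$* consists of the times at distance less than $B$ from $p_w$; the blocks are disjoint. We take one machine and the following chains.

- For each gate $v$, a *gate chain* with pattern $\{p_v\}\cup\{p_w-a_w : w\text{ is a child of }v\}$ and slack $q_v$. Its shift is called $z_v$.
- For each $j\in\{1,\dots,k\}$, a *selection chain* with pattern $\{0\}\cup\{p_w-2i : w\text{ is a leaf with test }y_j\ne i\}$ and slack $2n-2$. Its shift is called $s_j$.
- One *fixed chain*, with pattern $\{1,3,\dots,2n-3\}\cup\{p_1\}$ and slack $0$.

We have $N=O(kn|F|)$, and all deadlines are $O(BN)$. Hence the instance can be written down in polynomial time, with all numbers in unary.

**Claim 3.1.** *A choice of shifts gives a feasible schedule if and only if the following conditions hold.*

1. *The numbers $s_1,\dots,s_k$ are even and distinct.*
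2. *$z_1\ne0$.*
3. *$z_v-a_w\ne z_w$ for each gate $w$ with parent $v$.*
4. *$z_v-1\ne s_j-2i$ for each leaf $w$ with parent $v$ and test $y_j\ne i$.*

*Proof.* The table lists the starting times of all jobs, as offsets from the points $p_w$.

| $w$ | Offsets from $p_w$ |
|---|---|
| $0$ | $s_1,\dots,s_k$ and $1,3,\dots,2n-3$ |
| the root $1$ | $0$ and $z_1$ |
| a gate with parent $v$ | $z_v-a_w$ and $z_w$ |
| a leaf with parent $v$ and test $y_j\ne i$ | $z_v-1$ and $s_j-2i$ |

All offsets have absolute value less than $B$, so the jobs listed for $w$ lie in block $w$. Thus the schedule is feasible exactly when the offsets within each block are distinct. The four rows give the four conditions. ∎

**Claim 3.2.** *If $(F,k)$ is a yes-instance, then there is a feasible schedule.*

*Proof.* Take distinct $y_1,\dots,y_k$ that make $G$ true, and set $s_j=2y_j$. This gives Condition 1.

We choose the shifts of the gates from the root downwards. Call a node $w$ *needed* if it is the root, or if its parent $v$ has $z_v=a_w$. We maintain that every needed node is true; this holds for the root. If gate $v$ is needed, let $z_v\ge1$ be a value given by $(*)$, so that its needed children are true. If $v$ is not needed, let $z_v=0$, so that none of its children is needed.

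Condition 2 holds because the root is needed. In Condition 3, the left side is zero exactly when $w$ is needed, and the right side is zero exactly when $w$ is not needed. So the two sides differ.

In Condition 4, the gate $v$ is a conjunction, so $z_v\in\{0,1\}$. If $z_v=0$, then the left side is odd and the right side is even. If $z_v=1$, then $w$ is needed and hence true. So the left side is zero, while the right side is $2(y_j-i)\neq0$. ∎

**Claim 3.3.** *If there is a feasible schedule, then $(F,k)$ is a yes-instance.*

*Proof.* By Condition 1, the numbers $y_j=s_j/2$ are distinct elements of $\{0,\dots,n-1\}$. We show, by induction from the leaves upwards, that each gate $v$ with $z_v\ne0$ is true for these values.

Let $w$ be any child of $v$ with label $z_v$. If $w$ is a gate, then Condition 3 gives $z_w\ne0$, and $w$ is true by induction. If $w$ is a leaf with test $y_j\ne i$, then $z_v=1$ and Condition 4 gives $s_j\ne2i$, so again $w$ is true. By $(*)$, $v$ is true.

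By Condition 2, it follows that the root of $G$ is true. ∎

**Claim 3.4.** *The thickness is at most $k+t+3$.*

*Proof.* The window of the chain of gate $v$ begins in block $v$ and ends in the block of the last child of $v$. The nodes of a subtree are consecutive, so gates with disjoint subtrees have disjoint windows. Gates with pairwise intersecting windows therefore lie on one path from the root, and there are at most $t+2$ of them. There are $k+1$ other chains. ∎

So we have a parameterized reduction for each fixed $t\ge2$. Theorem 2.1 and the inclusion $W[1]\subseteq W[2]$ now give the result.

**Theorem 3.5.** *For every $t\ge1$, Chain Scheduling with Exact Delays on one machine, with delays in unary and the thickness as parameter, is $W[t]$-hard.*

### 3.2 Parallel machines

If $m$ is part of the input, then $m=1$ is a special case. If $m$ is a constant, we proceed as in [4]. Let $T$ be the largest deadline in the instance above, and add $m-1$ chains with pattern $\{0,\dots,T-1\}$ and slack $0$. At each time before $T$, these leave exactly one machine for the other chains. The thickness grows by $m-1$.

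**Theorem 3.6.** *Theorem 3.5 also holds for each constant number of machines, and for a variable number of machines.*

## 4 Conclusions

We have seen that the $W[t]$-hardness of Chain Scheduling with Exact Delays, parameterized by the thickness, follows from one forbidden difference for each edge of a formula tree. The depth of the formula enters only in Claim 3.4. The same reduction therefore applies when the depth is not fixed, but is part of the parameter.

The argument depends on the delays being exact. We have not considered the results of [4] on minimum delays, on the number of chains as parameter, or on membership in XP. It would be interesting to see an equally direct reduction for minimum delays.
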